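# Kinetic roughening on rough substrates: Solution and application of the nonlinear growth problem in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In linear growth theory a rough substrate adds to the squared surface width a term that decays as $(\xi_s/\xi(t))^d$. We solve the corresponding nonlinear problem in $d=1$, for the Kardar–Parisi–Zhang (KPZ) fixed point on any bounded stationary substrate with a finite range of dependence. Up to an error $O(t^{-5/3})$, the height distribution equals that of a surface grown from a flat substrate at height $a$ for a time $t+\tau$. Both shifts are given by explicit Brownian formulas. The excess squared width therefore decays as $\tau t^{-1/3}$, and it contains no $t^{-2/3}$ term. The linear law survives for the roughness of the noise-averaged profile, whose amplitude and correlation function we determine exactly. Both amplitudes are strictly positive for every non-flat substrate with positive (FKG) correlations.

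## 1. Introduction

A growing film gradually buries the roughness of its substrate. For linear growth equations, Majaniemi, Ala-Nissila and Krug (MAK) [1] derived

$$
w^2(t)=w_\flat^2(t)+w_i^2(t),\qquad w_i^2(t)\sim w_i^2(0)\,(\xi_s/\xi(t))^{d}. \tag{1}
$$

Here $w_\flat\sim t^\beta$ is the width obtained on a flat substrate, and $w_i$ is the roughness inherited from the substrate. The correlation lengths of the substrate and of the growth process are $\xi_s$ and $\xi\sim t^{1/z}$. The derivation relies on superposition, as do the later treatments of unstable growth [2] and of sudden changes in the growth conditions [3].

Less is known in the presence of the KPZ nonlinearity [4]. In $d=1$, where $z=3/2$, Eq. (1) would give $w^2-w_\flat^2\sim t^{-2/3}$. Chou and Pleimling [3] found $t^{-1/3}$ numerically after a change of growth conditions. De Assis and Aarão Reis [5] explained this exponent by *assuming* that the initial roughness acts as a shift of the time origin, and supported the assumption by simulations. In the linear theory the two mechanisms have the same exponent, since $1-2\beta=d/z$.

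On the rigorous side, the KPZ fixed point has a determinant formula for general initial data [6–8], which was recently expanded around flat data for smooth profiles [9]. Broad classes of initial data are known to lead to the GOE Tracy–Widom law [7,10]. For a bounded substrate, comparison with flat ones gives an error $O(t^{-1/3})$ in the distribution, and hence only $w^2-w_\flat^2=O(t^{1/3})$. To our knowledge, no previous result shows even that this difference tends to zero.

The purpose of this work is to find the nonlinear counterpart of (1). We prove the time shift hypothesis for the KPZ fixed point, with a formula for the shift and a bound on the remainder. We also prove that the second relation in (1) keeps its exponent, although the first fails. No assumption of small amplitude, smoothness or Gaussian statistics is made about the substrate.

Section 2 defines the model and states the results. In Sec. 3 we average the height distribution over the substrate. Section 4 applies the solution to the width, to the inherited correlations and to a solvable example, and Sec. 5 concludes. The two amplitudes are evaluated in the Appendices.

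## 2. The Nonlinear Growth Model

### 2.1 Substrate and dynamics

The substrate is a stationary, upper semicontinuous random function $H(x)$ with two properties.

- **(H1)** $-b\le H\le0$, and $0$ is the smallest nonrandom upper bound. The second condition only fixes the origin of height.
- **(H2)** The restrictions of $H$ to $(-\infty,x]$ and $[x+\xi_s,\infty)$ are independent.

We call $H$ *associated* if any two bounded increasing functionals of $H$ have nonnegative covariance. Hillocks of a fixed shape and finite extent, placed at Poisson points on a flat floor, are an example by the Harris–FKG inequality.

The height $h(x,t)$ is the KPZ fixed point [6] started from $H$. This process is the large-scale limit of the KPZ equation [11], with the mean growth velocity removed. In its standard units $\xi=t^{2/3}$, and the surface $h_\flat$ grown from $H=0$ obeys

$$
\mathbb P\big(h_\flat(0,t)\le rt^{1/3}\big)=F(r)\equiv F_{\rm GOE}(4^{1/3}r).
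$$

Thus $w_\flat^2=c_Ft^{2/3}$, where $c_F$ is the variance of $F$.

Brackets $\langle\cdot\rangle$ denote the substrate average, and $m(x,t)=\langle h(x,t)\rangle_\eta$ is the average over the growth noise at fixed $H$. We study

$$
w^2(t)={\rm Var}\,h(0,t),\qquad C_i(x,t)={\rm Cov}\big(m(x,t),m(0,t)\big),\qquad w_i^2(t)=C_i(0,t).
$$

For a linear equation, $w_i$ is exactly the quantity appearing in (1).

### 2.2 Statement of the results

Let $B$ be a Brownian motion with generator $\partial_y^2$ and heat kernel $p_s$, for which the coordinate $x$ plays the role of time. We write $\mathbf E_{x,y}$ for the average over paths with $B(x)=y$, and $T$ for the first $x'\ge x$ with $B(x')\le H(x')$. The transition densities of the paths that avoid and that hit the substrate are $\Theta_{x,x'}$ and $P_{x,x'}=p_{x'-x}-\Theta_{x,x'}$. Set

$$
\psi^+(x,y)=y-\mathbf E_{x,y}B(T),
$$

and define $\psi^-$ in the same way with the motion running to the left. With $y_\pm=\max(\pm y,0)$, the substrate enters through three numbers:

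$$
a=-\langle\psi^+(0,0)\rangle,\qquad
\tau=3\lim_{Y\to\infty}\int_{-\infty}^Y\Big[\langle\psi^-(0,y)\psi^+(0,y)\rangle-(y-a)_+^2\Big]dy, \tag{2}
$$

$$
\sigma^2=\lim_{L\to\infty}\frac{{\rm Var}\,\mathcal E[0,L]}{L},\qquad
\mathcal E[x,x']=\iint y_+\,y'_+\,P_{x,x'}(y,y')\,dy\,dy'. \tag{3}
$$

Assuming (H1) and (H2), we shall prove that these limits exist and that the following statements hold.

**(i)** For all sufficiently large $t$ and all real $r$,

$$
\Big|\mathbb P\big(h(0,t)\le rt^{1/3}\big)-\mathbb P\big(a+h_\flat(0,t+\tau)\le rt^{1/3}\big)\Big|\le C\,t^{-5/3}e^{-|r|}. \tag{4}
$$

In particular,

$$
w^2(t)=w_\flat^2(t+\tau)+O(t^{-1})=w_\flat^2(t)+\tfrac23c_F\,\tau\,t^{-1/3}+O(t^{-1}). \tag{5}
$$

**(ii)** Let $\rho$ be the density of the maximizer of the Airy$_2$ process minus $x^2$. Then, uniformly in $x$,

$$
C_i(x,t)=\frac{\sigma^2}{\xi}\,(\rho*\rho)(x/\xi)+O(t^{-1+o(1)}). \tag{6}
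$$

**(iii)** If $H$ is associated and not flat, then $\tau>0$ and $\sigma>0$.

### 2.3 Determinant formula

The fixed point is monotone in its initial data, and invariant when height, space and time are rescaled with exponents $1:2:3$ [6]. Since $b$ and $\xi_s$ are only upper bounds, we may take $b=\xi_s=1$. With $\epsilon=t^{-1/3}$, the variable $\epsilon h(0,t)$ is distributed as the height at time one over the substrate

$$
g(x)=\epsilon H(x/\epsilon^2).
$$

Let $\Gamma_c=\{{\rm Re}\,k>0,\ {\rm Re}\,k^2=c\}$, oriented upwards. For any $c>0$,

$$
f(x,y;u)=\frac1{2\pi i}\int_{\Gamma_c}e^{k^3/3-k^2x+k(y-u)}dk
=e^{-2x^3/3+x(y-u)}{\rm Ai}(x^2+u-y). \tag{7}
$$

We regard $f(x,y)$ as a vector in $L^2(r,\infty)$, and put $f^\pm(x,y)=f(\pm x,y)$ and $\phi^\pm(x)=2\partial_yf^\pm(x,0)$. Note that $f(x,B(x))$ is a martingale. We write $\Delta(A)=\det(I-A)$ and quote three results.

First, by [6,7] in the form given in [8, Sec. 1.1], $\mathbb P(\epsilon h(0,t)\le r\,|\,H)=\Delta(K)$, where

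$$
K=\lim_{L\to\infty}\iint P^{\,g}_{-L,L}(y,y')\,f^-(-L,y)\otimes f^+(L,y')\,dy\,dy'. \tag{8}
$$

The limit exists in the trace norm $\|\cdot\|_1$.

Second, for $g=0$ the kernel is $K^\flat=\mathcal K[1]$, where

$$
\mathcal K[s](u,v)=\frac1{2\pi i}\int_{\Gamma_1}s(k)\,e^{2k^3/3-k(u+v)}dk. \tag{9}
$$

One has $\Delta(K^\flat)=F(r)$ [12], and $F(r)\le Ce^{-c|r|^3}$ for $r\le0$ [13].

Third, the joint density of the maximizer and the maximum of the Airy$_2$ process minus $x^2$ is [14, Theorem 2]

$$
\rho(x,r)=-\Delta'(K^\flat)\big[\phi^-(x)\otimes\phi^+(x)\big]. \tag{10}
$$

Its marginals are the even function $\rho(x)$ and $F'(r)$.

Throughout, $C$ and $c$ are positive constants depending only on the law of $H$. The letter $M$ stands for any expression $C\exp(Cr_-^{3/2}-r_+)$. On $\Gamma_1$ and $\Gamma_2$ we have ${\rm Re}\,k\ge1$ and ${\rm Re}\,k^3\le C-c|k|^3$. Using both contours in (7) gives, for $n,n'\le3$,

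$$
\|\partial_x^n\partial_y^{n'}f^\pm(x,y)\|\le M\,\omega(\pm x)\,e^{y+Cy_+^{3/2}},\qquad \omega(x)=\min(e^{-x},e^{-2x}). \tag{11}
$$

Observe that $\omega(x)\omega(-x)=e^{-|x|}$.

We also need a bound on the derivatives of $\Delta$. We have $K^\flat=\int f(0,y)\otimes f(0,-y)\,dy$, and

$$
\|f(0,y)\|^2=\int_{r-y}^\infty{\rm Ai}^2\le C\big(1+(y-r)_+\big)^{1/2}e^{-(r-y)_+}.
$$

Hence $\|K^\flat\|_1\le C(1+r_-)^{3/2}$. Since $|\Delta(A)|\le e^{\|A\|_1}$, Cauchy's estimate yields

$$
\|\Delta'(A)\|+\|\Delta''(A)\|\le Ce^{Cr_-^{3/2}}\qquad\text{for }\|A-K^\flat\|_1\le1. \tag{12}
$$

Unless stated otherwise, $\epsilon$ is small and $r\ge-r_\epsilon$, with $r_\epsilon=\sqrt{\ln(1/\epsilon)}$. In this range $M\le\epsilon^{-o(1)}$.

## 3. Solution for the Height Distribution

We first record some properties of $\psi^\pm$. Optional stopping gives $\psi^+(x,\cdot)=\Theta_{x,L}\psi^+(L,\cdot)$. Moreover $|\psi^+-y_+|\le1$, because $-1\le B(T)\le0$ whenever $y\ge-1$. The truncation $\psi_L^+(x,y)=\int\Theta_{x,L}(y,y')\,y'_+\,dy'$ therefore satisfies

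$$
|\psi^+-\psi_L^+|\le\mathbf P_{x,y}(T>L)\le C(y+1)_+(L-x)^{-1/2}. \tag{13}
$$

It follows that $\psi_L^+$ and $\psi^+$ decrease with $H$. Comparison with flat substrates shows that both lie between $y_+$ and $(y+1)_+$. The same holds for $\psi^-$. Finally, the reflection principle gives

$$
P_{x,x+s}(y,y')\le Ce^{-c(y^2+y'^2)}\qquad\text{for } y,y'\ge-1,\quad s=1,2. \tag{14}
$$

### 3.1 Reflection coefficient

For ${\rm Re}\,k>0$ and ${\rm Re}\,k^2>0$, define the reflection coefficient of the substrate $H$ by

$$
R(k)=\big\langle\mathbf E_{0,0}\,e^{-k^2T+kB(T)}\big\rangle .
$$

Clearly $|R|\le1$. A path starting at $y\ge0$ must first descend to level $0$, so stationarity gives

$$
\big\langle\mathbf E_{x,y}\,e^{-k^2(T-x)+kB(T)}\big\rangle=e^{-ky}R(k),\qquad y\ge0. \tag{15}
$$

We now show that $\ln R$ extends to an *odd* analytic function near $k=0$.

Start $B$ at $(0,0)$, and let $S$ be the first $x\ge1$ such that $B\ge1$ throughout $[x-1,x]$. This is a Parisian stopping time in the sense of [15]. In each unit interval, whatever the starting height, there is a probability at least $c$ that $B$ either visits $(-\infty,-1]$ or stays above $1$. Thus $T\wedge S$ has an exponential moment. By the Cauchy–Schwarz inequality with the exponential martingale, so does $|B(T\wedge S)|$. Consequently

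$$
A(k)=\big\langle\mathbf E_{0,0}\big[e^{-k^2S+kB(S)};\,T>S\big]\big\rangle
$$

is analytic near $0$. Also $A(0)<1$, since $B$ may reach $-1$ before $1$.

For small $k$, optional stopping at $T\wedge S$ shows that paths with $T\le S$ contribute $1-A(k)$ to $R(k)$. To treat the other paths, fix $B$ up to time $S$. The event $T>S$ involves $H$ only on $[0,S-1]$, while the subsequent motion involves $H$ only on $[S,\infty)$. By (H2) and (15), these paths contribute $A(-k)R(k)$. Therefore

$$
R(k)=\frac{1-A(k)}{1-A(-k)},\qquad \ln R(k)=2ak+\tfrac23\tau k^3+\kappa k^5+O(k^7). \tag{16}
$$

Appendix A identifies the first two coefficients with those of (2). A $k^2$ term would have acted as an independent random height shift and added a constant to $w^2$. Its absence is the reason why the substrate is forgotten. A comparable odd series is known for the overshoot of a Gaussian random walk [16].

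### 3.2 Averaged kernel

In this subsection $T$ refers to the rescaled substrate $g$. Let

$$
G(x,y)=\mathbf E_{x,y}f(T,B(T)),\qquad U^+=f-G,
$$

and let $U^-$ be the mirror image of $U^+$, built from $f^-$. Near the substrate these vectors point in nonrandom directions. Precisely, for $y\ge-1$,

$$
U^\pm(x,\epsilon y)=\epsilon\,\psi^\pm(x/\epsilon^2,y)\,\phi^\pm(x)+e^\pm,\qquad
\|e^\pm\|\le M\epsilon^2\omega(\pm x)\,e^{C|y|^{3/2}}. \tag{17}
$$

To prove (17), note that $f(x,-B(x))$ is a bounded martingale up to time $T$. We may thus replace $f$ by $f_o(x,y)=f(x,y)-f(x,-y)$ in the definition of $U^+$. By (11), $f_o(x,y)$ equals $y\phi^+(x)$ up to a remainder cubic in $y$. We apply this at the starting point and at $B(T)\in[-\epsilon,0]$. It remains to replace $\phi^+(T)$ by $\phi^+(x)$, which costs at most

$$
\epsilon\,M\omega(x)\,\mathbf E_{x,\epsilon y}\min(T-x,1)\le M\epsilon^2\omega(x)(y+1).
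$$

The last step uses that $T$ precedes the first passage to level $-\epsilon$. This proves (17).

Next we simplify (8). The $y'$ integral gives $G_L(-L,y)$, where $G_L(x,y)=\mathbf E_{x,y}[f(T,B(T));T\le L]$. For $y>0$, decomposition at the first passage to level $0$ yields

$$
G_L(-L,y)=\int_{-L}^L\big(-2\partial_yp_{x+L}(y)\big)\,G_L(x,0)\,dx .
$$

On the other hand, the heat equation gives

$$
\int_{-\infty}^\infty f^-(-L,y)\big(-2\partial_yp_{x+L}(y)\big)\,dy=\phi^-(x).
$$

The region $y\le0$ must be removed from this identity, and it also contributes directly to (8). By (11), each of these corrections has trace norm at most

$$
\int_{-\infty}^0\|f^-(-L,y)\|\,dy\;\sup_{x\ge-L,\;y\le0}\|f(x,y)\|\le Me^{-2L}e^{L},
$$

which tends to zero. Dominated convergence, with the bound $Me^{-|x|}$, now gives

$$
K=\int\phi^-(x)\otimes G(x,0)\,dx=K^\flat-\int\phi^-(x)\otimes U^+(x,0)\,dx. \tag{18}
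$$

A related integral of rank-one operators appears in [9]. From (17) and (18), every substrate with $-1\le H\le0$ satisfies

$$
\|K-K^\flat\|_1\le M\epsilon. \tag{19}
$$

By (7) and Brownian scaling,

$$
\langle G(x,0;v)\rangle=\frac1{2\pi i}\int_{\Gamma_1}R(\epsilon k)\,e^{k^3/3-k^2x-kv}dk .
$$

In the variable $k^2$, the contour integral for $\phi^-$ is an inverse Laplace transform. Hence $\int\phi^-(x;u)e^{-k^2x}dx=e^{k^3/3-ku}$ for $k\in\Gamma_1$. Averaging (18), we obtain the exact result

$$
\langle K\rangle=\mathcal K[R(\epsilon k)]. \tag{20}
$$

### 3.3 Self-averaging of the determinant

Let $\langle\cdot\rangle_j$ be the average conditioned on $H$ restricted to $(-\infty,j]$. Put $K_j=\langle K\rangle_j$, $D_j=K_j-K_{j-1}$ and $x_j=\epsilon^2j$. The martingale $K_j$ tends to $K$ as $j\to\infty$. It tends to $\langle K\rangle$ as $j\to-\infty$, since (H2) makes the tail $\sigma$-field trivial. By (19), the bound (12) applies to every $K_j$.

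Lower $H$ to $-1$ on the open interval $(j-1,j+1)$, and call the resulting kernel $K^{(j)}$. It depends only on $H$ outside that interval. Thus (H2) gives $\langle K^{(j)}\rangle_j=\langle K^{(j)}\rangle_{j-1}$, and

$$
D_j=\big(\langle\cdot\rangle_j-\langle\cdot\rangle_{j-1}\big)\big(K-K^{(j)}\big).
$$

Let $N_j(y,y')$ be the unscaled transition density, from $j-1$ to $j+1$, of the paths that hit $H$ but not the lowered substrate. It vanishes unless $y,y'\ge-1$, and it is bounded by (14). Applying the Markov property in (8) and letting $L\to\infty$, we find

$$
K-K^{(j)}=\epsilon\iint N_j(y,y')\,U^-(x_{j-1},\epsilon y)\otimes U^+(x_{j+1},\epsilon y')\,dy\,dy'.
$$

We insert (17). The vectors $\phi_j^\pm=\phi^\pm(x_{j\pm1})$ are nonrandom, so

$$
D_j=\epsilon^3\gamma_j\,\phi_j^-\otimes\phi_j^++\phi_j^-\otimes v_j+v_j'\otimes\phi_j^++E_j, \tag{21}
$$

with

$$
\|v_j\|\le M\epsilon^4\omega(x_j),\qquad\|v_j'\|\le M\epsilon^4\omega(-x_j),\qquad\|E_j\|_1\le M\epsilon^5e^{-|x_j|}.
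$$

The coefficients

$$
\gamma_j=\big(\langle\cdot\rangle_j-\langle\cdot\rangle_{j-1}\big)\iint\psi^-(j-1,y)\,N_j(y,y')\,\psi^+(j+1,y')\,dy\,dy' \tag{22}
$$

are bounded, stationary martingale differences that do not depend on $\epsilon$. Appendix B shows that $\langle\gamma_0^2\rangle=\sigma^2$.

The function $\Delta(A+\phi\otimes v)$ is affine in $v$ at fixed $\phi$, and affine in $\phi$ at fixed $v$. Hence $\Delta''$ vanishes on any two rank-one operators that share their left factor or their right factor. In $\Delta''[D_j,D_j]$ this removes all terms of order $\epsilon^6$ and $\epsilon^7$. What remains is the cross term between $v_j$ and $v'_j$, together with the terms containing $E_j$. Taylor's formula and (12) then give

$$
\Delta(K_j)-\Delta(K_{j-1})=\Delta'(K_{j-1})[D_j]+O\big(M\epsilon^8e^{-|x_j|}\big).
$$

Since $\sum_je^{-|x_j|}\le C\epsilon^{-2}$, summation yields

$$
\Delta(K)=\Delta(\langle K\rangle)+\sum_j\Delta'(K_{j-1})[D_j]+O(M\epsilon^6). \tag{23}
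$$

Each term of the sum has mean zero. With (20) we arrive at

$$
\mathbb P\big(\epsilon h(0,t)\le r\big)=\Delta\big(\mathcal K[R(\epsilon k)]\big)+O(M\epsilon^6). \tag{24}
$$

To this accuracy, the substrate affects the height distribution only through $R$.

## 4. Applications

### 4.1 Surface width

We now prove (i). On $\Gamma_1$ we have

$$
R(\epsilon k)=e^{2a\epsilon k+\frac23\tau\epsilon^3k^3}+\kappa\epsilon^5k^5+O\big(\epsilon^6|k|^8e^{C\epsilon|k|+C\epsilon^3|k|^3}\big).
$$

This follows from (16) where $\epsilon|k|$ is small, and from $|R|\le1$ elsewhere. We estimate (9) as an integral of rank-one operators. The remainder then contributes $O(M\epsilon^6)$ in trace norm.

The first term gives the flat kernel at time $1+\tau\epsilon^3$, shifted in height by $a\epsilon$. Its determinant is $F\big((r-a\epsilon)(1+\tau\epsilon^3)^{-1/3}\big)$, which is the second probability in (4). This kernel is within $M\epsilon$ of $K^\flat$. Let $\mathcal D_\epsilon(r)$ denote the difference of the two probabilities in (4). Equations (12) and (24) give

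$$
|\mathcal D_\epsilon(r)-\epsilon^5Q(r)|\le M\epsilon^6\quad(r\ge-r_\epsilon),\qquad Q=\kappa\,\Delta'(K^\flat)\big[\mathcal K[k^5]\big]. \tag{25}
$$

Here $Q$ is independent of $\epsilon$, and $|Q|\le M$ for all $r$.

It remains to control the lower tail. Monotonicity in the initial data gives

$$
\Delta(K)\le F(r+1),\qquad |\mathcal D_\epsilon(r)|\le Ce^{-c|r|^3}\qquad(r\le0). \tag{26}
$$

For large negative $r$, apply (25) and (26) with the particular value $\epsilon=e^{-r^2}$. This yields

$$
|Q(r)|\le Ce^{5r^2-c|r|^3}+Me^{-r^2}.
$$

Hence $|Q(r)|\le Ce^{-|r|}$ on the whole line.

For $r\ge-r_\epsilon$ we have $M\epsilon\le Ce^{-|r|}$, so (25) proves (4). For $r<-r_\epsilon$ we have $\epsilon^{-5}\le e^{5r^2}$, so (4) follows from (26).

Integrating (4) against powers of $r$, we see that the $n$th cumulants of $h(0,t)$ and $a+h_\flat(0,t+\tau)$ differ by $O(t^{(n-5)/3})$. The case $n=2$ is (5).

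### 4.2 Inherited roughness and its correlation function

To prove (ii), we return to (23). By (10), (12), (19) and (21),

$$
\Delta'(K_{j-1})[D_j]=-\epsilon^3\gamma_j\,\rho(x_j,r)+O\big(M\epsilon^4e^{-|x_j|}\big).
$$

The errors are themselves martingale differences. Their sum therefore has root mean square $O(M\epsilon^3)$.

We now use

$$
\epsilon\,\big(m(0,t)-\langle m\rangle\big)=-\int\big[\Delta(K)-\langle\Delta(K)\rangle\big]\,dr .
$$

By (26), the region $r<-r_\epsilon$ contributes less than any power of $\epsilon$. Put $\rho_\epsilon(x)=\int_{-r_\epsilon}^\infty\rho(x,r)\,dr$. None of our estimates depends on the position of the grid $x_j$ relative to the observation point. For every $x$, we thus have in root mean square

$$
m(x,t)-\langle m\rangle=\epsilon^2\sum_j\gamma_j\,\rho_\epsilon\big(\epsilon^2(j-x)\big)+O(\epsilon^{2-o(1)}). \tag{27}
$$

Equations (10)–(12) give $|\rho(x,r)|+|\partial_x\rho(x,r)|\le Me^{-|x|}$ for all $r$. The first term on the right of (27) therefore has root mean square at most $\epsilon^{1-o(1)}$. Using the orthogonality of the $\gamma_j$ and replacing the sum by an integral, we get

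$$
C_i(x,t)=\epsilon^2\sigma^2\int\rho_\epsilon(s)\,\rho_\epsilon(s-\epsilon^2x)\,ds+O(\epsilon^{3-o(1)}).
$$

Finally, $\int\rho(x,r)^2dx\le MF'(r)$, so that

$$
\|\rho-\rho_\epsilon\|_{L^2}\le\int_{-\infty}^{-r_\epsilon}(MF')^{1/2}dr .
$$

This is smaller than any power of $\epsilon$, as one sees from the Cauchy–Schwarz inequality on unit intervals and the cubic tail of $F$. Equation (6) follows, and in particular

$$
w_i^2(t)=\frac{\sigma^2}{\xi(t)}\int\rho(s)^2\,ds+O(t^{-1+o(1)}). \tag{28}
$$

Equation (28) is the MAK decay law for nonlinear growth, with $\sigma^2$ in the role of $w_i^2(0)\,\xi_s$. The total width (5), however, has no term of order $1/\xi$. The inherited roughness is cancelled exactly at this order by a reduction of the noise-generated part $w^2-w_i^2$.

The shape of the correlation function is also determined. Since $\ln\rho(s)\sim-\frac43|s|^3$ [17], Laplace's method gives

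$$
\ln(\rho*\rho)(s)\sim-|s|^3/3,\qquad|s|\to\infty .
$$

The scaling function in (6) thus decays with the exponent $z/(z-1)=3$. This is the relation that MAK obtained for linear equations. The same exponent is known to govern the full height correlations on a flat KPZ substrate [18].

### 4.3 A solvable substrate

Let $H=0$ at the points of a Poisson process of density $\lambda$, and $H=-b$ elsewhere. After averaging over the points, $B$ is killed at rate $\lambda$ in $(-b,0)$ and absorbed at $-b$. By the Feynman–Kac formula, the function $u(y)=e^{ky}-\langle\mathbf E_{0,y}e^{-k^2T+kB(T)}\rangle$ solves

$$
u''=(k^2+\lambda\mathbf 1_{y<0})\,u,\qquad u(-b)=0.
$$

Matching to (15) at $y=0$ gives

$$
R(k)=\frac{q\coth qb-k}{q\coth qb+k},\qquad q=\sqrt{\lambda+k^2}.
$$

With $\theta=b\sqrt\lambda$, the expansion (16) yields

$$
a=-\frac{\tanh\theta}{\sqrt\lambda},\qquad
\tau=\lambda^{-3/2}\Big[\tfrac32\Big(\tanh\theta-\frac{\theta}{\cosh^2\theta}\Big)-\tanh^3\theta\Big].
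$$

The time shift approaches $\lambda b^5/5$ for dilute spikes and $\lambda^{-3/2}/2$ for tall ones. This substrate has zero initial width, yet $\tau>0$ and $\sigma>0$ by (iii). In contrast to the linear theory, its two-point function does not determine its effect on the film.

## 5. Summary and Conclusions

Under one-dimensional KPZ growth, the single substrate term of the linear theory is replaced by two distinct effects. The total width is that of a flat-substrate surface of age $t+\tau$, up to $O(t^{-1})$ in $w^2$, and this produces an excess proportional to $\tau t^{-1/3}$. The roughness of the noise-averaged profile decays as $\sigma^2/\xi(t)$, with the universal correlation function $\rho*\rho$. The first effect rests on the identity $R(k)R(-k)=1$ and on the almost rank-one response of the kernel to a local change of the substrate.

The proofs apply to the KPZ fixed point on bounded substrates with a finite range of dependence. They do not cover the KPZ equation at finite viscosity, the lattice models of [5], unbounded substrates or $d=2$. For substrates that are not associated, (i) and (ii) hold, but we have not determined the sign of $\tau$, and either amplitude might vanish.

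## Appendix A: The Time Shift

We adapt Bethe's effective range argument [19] to a random moving boundary. By Sec. 3.1, $\ln R=2k\alpha(k)$ with $\alpha=\alpha_0+\alpha_2k^2+O(k^4)$. For small real $k>0$, put $Y=\ln(1/k)$ and

$$
\Psi(x,y)=e^{ky}-\mathbf E_{x,y}\,e^{-k^2(T-x)+kB(T)} .
$$

This function vanishes for $y\le-1$. For $y\ge-1$, the bounded martingale $e^{-k^2x-kB(x)}$ gives

$$
\Psi=2\sinh ky-\mathbf E_{x,y}\big[e^{-k^2(T-x)}\,2\sinh kB(T)\big].
$$

Since $\mathbf E_{x,y}[1-e^{-k^2(T-x)}]\le k(y+1)$, we obtain

$$
\Psi/2k=\psi^++O(kY)\qquad(y\le Y). \tag{29}
$$

Averaging (29) at $y=0$ shows that $\alpha_0=a$. Let $a^-=-\langle\psi^-(0,0)\rangle$. For $y\ge0$ we have $\langle\psi^+\rangle=y-a$ and $\langle\psi^-\rangle=y-a^-$, while $\langle\Psi\rangle$ equals

$$
\tilde\Psi(y)=e^{ky}-Re^{-ky}=2e^{k\alpha}\sinh k(y-\alpha).
$$

Consider $J=\int_{-\infty}^Y\langle\psi^-(0,y)\Psi(0,y)\rangle\,dy$. The Markov property gives $e^{k^2}\Psi(0,\cdot)=\Theta_{0,1}\Psi(1,\cdot)$ and $\psi^-(1,\cdot)=\psi^-(0,\cdot)\Theta_{0,1}$. By stationarity,

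$$
(e^{k^2}-1)J=\iint(\mathbf 1_{y\le Y}-\mathbf 1_{y'\le Y})\,\big\langle\psi^-(0,y)\,\Theta_{0,1}(y,y')\,\Psi(1,y')\big\rangle\,dy\,dy'.
$$

The integrand vanishes unless one of $y,y'$ exceeds $Y$. By (14), replacing $\Theta_{0,1}$ by $p_1$ costs $O(e^{-cY^2})$, which is smaller than any power of $k$. The average then factorizes by (H2). At the same cost, the two factors may be replaced by $y-a^-$ and $\tilde\Psi(y')$. The remaining Gaussian integral equals

$$
(e^{k^2}-1)\,k^{-2}\big[(Y-a^-)\tilde\Psi'(Y)-\tilde\Psi(Y)\big].
$$

Indeed, for each exponential $e^{\pm ky}$ in $\tilde\Psi$, the two expressions have the same derivative in $Y$ and vanish as $Y\to\mp\infty$.

Expanding in $k$ and using (29), we find

$$
\int_{-\infty}^Y\langle\psi^-\psi^+\rangle\,dy=e^{k\alpha}\Big[\frac{\alpha-a^-}{k^2}+\frac{(Y-a^-)(Y-\alpha)^2}2-\frac{(Y-\alpha)^3}6\Big]+O(kY^3).
$$

The left side is $O(Y^3)$, which forces $a^-=a$. The right side then becomes $\alpha_2+(Y-a)^3/3+O(kY^3)$. Thus the limit in (2) exists and $\tau=3\alpha_2$, as asserted in (16).

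We turn to the sign. Start $B$ at $(0,0)$, and let $T_y$ be its first passage to a level $y<0$. The strong Markov property gives

$$
a-y=\big\langle\mathbf E[B(T)-y;\,T<T_y]\big\rangle-\big\langle\mathbf E[\psi^+(T_y,y);\,T\ge T_y]\big\rangle .
$$

The subtracted average is at most $\langle\psi^+(0,y)\rangle$, by positivity and stationarity. The first average is strictly positive. Indeed, by (H1) there is a positive probability that $H>y/3$ somewhere in $[1,2]$, while $B$ stays above $y$ on $[0,2]$ and below $y/2$ on $[1,2]$. Hence $\langle\psi^\pm(0,y)\rangle>y-a$ for $y<0$.

Suppose that $H$ is not flat. Upper semicontinuity and stationarity provide a $\delta>0$ for which the event

$$
\Omega_\delta=\{H<-\delta\text{ on }[0,\delta]\}
$$

has positive probability. On this event $\psi^+(0,0)\ge\psi_\delta^+(0,0)>0$, so $a<0$. Both $\psi^+$ and $\psi^-$ decrease with $H$. Association therefore gives

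$$
\langle\psi^-\psi^+\rangle\ge\langle\psi^-\rangle\langle\psi^+\rangle\ge(y-a)_+^2,
$$

and the second inequality is strict for $a<y<0$. This proves $\tau>0$.

## Appendix B: The Amplitude $\sigma^2$

We decompose $\mathcal E[0,L]$ into martingale increments as in Sec. 3.3. The increments vanish unless $(j-1,j+1)$ meets $[0,L]$, and those at the two ends are bounded. The others are given by (22), with $\psi^-$ and $\psi^+$ truncated at $0$ and $L$. By (13) and (14), they differ from $\gamma_j$ by $O(\min(j,L-j)^{-1/2})$. Hence the limit (3) exists and equals $\langle\gamma_0^2\rangle$.

To prove positivity, raise $H$ within a subinterval $I\subset[0,L]$. The resulting increase of $\mathcal E[0,L]$ is the decrease of $\Theta_I$, integrated against the truncated functions $\psi^-$ and $\psi^+$. These are at least $y_+$ and $y_+'$. Thus $\mathcal E[0,L]$ increases at least as much as $\mathcal E(I)$. Moreover, $\mathcal E(I)$ does not depend on the values of $H$ at the endpoints of $I$. It follows that

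$$
\mathcal E[0,Ns]-\sum_{n=0}^{N-1}\mathcal E[ns,(n+1)s]
$$

is an increasing functional of $H$, as is each term of the sum. For associated $H$, all their covariances are nonnegative. Therefore

$$
\sigma^2\ge s^{-1}\,{\rm Var}\,\mathcal E[0,s]\qquad\text{for every }s>0.
$$

Now take $H$ not flat and $s<\delta$. On $\Omega_\delta$, the reflection principle gives $\mathcal E[0,s]\le Ce^{-c\delta^2/s}$. On the other hand, (H1) implies that with positive probability $H>-\sqrt s$ at some point of $[s/3,2s/3]$. On that event, the paths passing below $-\sqrt s$ at this point give $\mathcal E[0,s]\ge cs^{3/2}$, by Brownian scaling. For small $s$ these two bounds are incompatible, so $\mathcal E[0,s]$ is not constant. Hence $\sigma>0$, which completes the proof of (iii).
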